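# The flipping transition in a stochastic Hebbian network of phase oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study identical phase oscillators with noisy Hebbian couplings, a model in which simulations have shown a synchronous regime and a regime of flips between in-phase and anti-phase states. We prove that on every finite connected graph the sign of one Lyapunov exponent separates these regimes. When it is positive, flips persist at a positive rate even without phase noise. When it is negative, their rate vanishes as a power of the phase noise. Up to a factor of two and an additive constant, this power is fixed by the minimum degree and the ratio of learning rate to coupling noise, whatever the size of the network. For slow learning the phase boundary is a parabola, whose coefficient we determine exactly.

## Introduction

When a network learns from the activity it carries, how much noise can its connections absorb before the learned pattern starts to change? Phase oscillators are a convenient setting for this question. In the Kuramoto model [1,2], the phases obey

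$$\dot\phi_i=\omega_i-\frac KN\sum_{j\sim i}\sin(\phi_i-\phi_j),\tag{1}$$

where the sum runs over the neighbors of $i$. A Hebbian version lets each coupling relax toward the cosine of the phase difference across it [3]. Without noise this is a gradient system, and its equilibria and convergence have been studied rigorously [4–6].

Isakov and Mahadevan [7] added noise to the couplings. Their simulations of 100 oscillators showed a synchronous regime and a flipping regime. They fitted straight lines to the boundary and attributed its dependence on topology to the mean degree. To our knowledge, it has remained open whether this is a transition or an effect of finite observation time, and where it lies. The closest rigorous result we know for oscillator networks proves local synchronization under sufficiently weak multiplicative rough noise, with non-adaptive couplings [8]. Second-moment transitions are also known for linear consensus networks with multiplicative noise [9].

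Here we prove that the transition exists, locate it, and find the flipping rate on its synchronous side to leading logarithmic order. The general mechanism is known. Lyapunov and moment Lyapunov exponents govern diffusions near invariant sets [10–13], as in the noise-induced transition of the Lorenz system [14]. Power laws in a weak additive noise are familiar from on-off intermittency [15,16]. We adapt these ideas to a global statement about flips, with unbounded couplings and with constants uniform in the phase noise. Slow-variation limits of Lyapunov exponents are known for cooperative systems, through Perron–Frobenius theory [17,18]. Our couplings change sign, so that theory does not apply.

## Model

Let $G$ be a connected simple graph with $N\ge2$ vertices, degrees $d_i$ and minimum degree $d$. Put $\alpha_i=1/(d_i+1)$, and write $\theta_e=\phi_i-\phi_j$ for an edge $e=(i,j)$. The model of [7] is

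$$\mathrm d\phi_i=\Big(1-\alpha_i\sum_{j\sim i}K_{ij}\sin(\phi_i-\phi_j)\Big)\mathrm dt+\sigma_1\,\mathrm dW_i,\tag{2}$$

$$\mathrm dK_e=\epsilon(\cos\theta_e-K_e)\,\mathrm dt+\sigma\,\mathrm dB_e.\tag{3}$$

Here $K_{ij}=K_{ji}$, the Brownian motions are independent, $\epsilon,\sigma>0$, and $\sigma_1\ge0$ is small. The initial state is arbitrary and fixed.

As in [7], a *flip* is a passage of some $\theta_e$ (mod $2\pi$) from $[-\pi/3,\pi/3]$ to $[2\pi/3,4\pi/3]$, or back. Let $\Phi_t$ count the flips on all edges up to time $t$. The flipping rates $\nu_-$ and $\nu_+$ are the lower and upper limits of $\mathbb E\Phi_t/t$ as $t\to\infty$.

To remove the common rotation, let $A=\mathrm{diag}(\alpha_i)$ and $v_e=A^{1/2}(\mathbf 1_i-\mathbf 1_j)$, where $\mathbf 1_i$ is a coordinate vector. Let $\Pi$ be the orthogonal projection onto the span $\mathcal V$ of the $v_e$. Then $x=\Pi A^{-1/2}\phi$ satisfies $\theta_e=\langle v_e,x\rangle$ and

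$$\mathrm dx=-\sum_eK_e\sin\theta_e\,v_e\,\mathrm dt+\sigma_1\,\mathrm d\tilde W,\tag{4}$$

with $\tilde W$ a nondegenerate Brownian motion in $\mathcal V$.

Call $x$ *locked* if every $\theta_e\in\pi\mathbb Z$. The locked states form a full lattice in $\mathcal V$, so the distance $r$ from $x$ to this lattice is bounded. Adding $\pi$ to one phase and reversing the signs of the adjacent couplings is a symmetry of the model. Hence all locked states are equivalent to $x=0$. Linearizing there gives

$$\mathrm dw=\epsilon(\mathbf 1-w)\,\mathrm dt+\sigma\,\mathrm dB,\qquad \dot X_t=H(w_t)X_t,\qquad H(w)=-\sum_ew_eP_e,\tag{5}$$

where $P_e=v_ev_e^{\top}$ acts on $\mathcal V$ and $X_0=I$. We write $X_{s,t}=X_tX_s^{-1}$. Under the stationary law $m$ of $w$, the couplings are independent Gaussians with mean $1$ and variance

$$T=\sigma^2/2\epsilon .$$

With $w$ stationary, define

$$\lambda=\lim_{t\to\infty}\frac1t\,\mathbb E\ln\|X_t\|,\qquad g(p)=\limsup_{t\to\infty}\frac1t\ln\mathbb E\|X_t\|^p\quad(p\ge0).\tag{6}$$

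The first limit exists by subadditivity. The function $g$ is finite and convex, with $g(0)=0$ and $g(p)\ge p\lambda$. Finally, let $\mu>0$ be the least eigenvalue of $\sum_eP_e$ on $\mathcal V$, and put $\bar\alpha=\max_e|v_e|^2=\max_{i\sim j}(\alpha_i+\alpha_j)\le 2/(d+1)$.

## Discussion

We first state and interpret the results, and then prove them.

**Theorem 1 (the two regimes).** Fix $G$, $\epsilon$ and $\sigma$.

(a) Suppose $\lambda<0$. Then $g$ has a unique positive zero $\gamma$, and

$$\nu_\pm=\sigma_1^{\gamma+o(1)}\qquad(\sigma_1\to0).$$

For $\sigma_1=0$ the expected total number of flips is finite, and $x$ almost surely converges exponentially to a locked state.

(b) Suppose $\lambda>0$. There is $c>0$ such that $\nu_-\ge c$ for all sufficiently small $\sigma_1>0$. The same holds for $\sigma_1=0$ unless the initial state is locked.

The distinction between the regimes therefore survives infinite observation time, and it becomes exact as the phase noise vanishes. In the synchronous regime $\sigma_1$ is a third parameter, which sets the residual rate of flips.

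**Theorem 2 (bounds independent of size).** If $\epsilon>\sqrt{\bar\alpha}\,\sigma$, then $\lambda<0$. Setting $\gamma=0$ when $\lambda\ge0$, every graph satisfies

$$(d+1)\frac{\epsilon^2}{\sigma^2}-2\;\le\;\gamma\;\le\;2(d+1)\frac{\epsilon^2}{\sigma^2}+1.\tag{7}$$

Thus a ring of any size is synchronous for $\epsilon>0.82\,\sigma$, and a periodic square lattice for $\epsilon>0.64\,\sigma$. This is consistent with the fitted boundaries $\epsilon=0.9\sigma-0.085$ and $\epsilon=0.5\sigma-0.05$ of [7]. The complete graph on 100 vertices is synchronous for $\sigma<7\epsilon$. This includes the most extreme point considered there, $(\epsilon,\sigma)=(0.05,0.30)$, and agrees with the reported absence of all-to-all flips.

The leading term of the lower bound in (7) cannot be raised. For $N=2$ we have $X_t=\exp(-\int_0^t w)$, so $\gamma=2\epsilon^2/\sigma^2$.

To locate the boundary itself, let $h(w)$ be the largest eigenvalue of $H(w)$ on $\mathcal V$, and put $\Lambda(T)=\int h\,\mathrm dm$.

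**Theorem 3 (the phase boundary).** Let $N\ge3$. Then $\Lambda$ has a unique zero $T_*=T_*(G)>0$, and there is a constant $C_G$ such that, for all $\epsilon>0$,

$$\lambda<0\ \text{ if }\ T<T_*,\qquad\lambda>0\ \text{ if }\ \sqrt T\ge\sqrt{T_*}+C_G(\epsilon^{1/5}+\epsilon).$$

Both regimes therefore occur on every such graph at every learning rate. As $\epsilon\to0$, the boundary is the parabola

$$\sigma^2=2T_*\,\epsilon\,\big(1+O(\epsilon^{1/5})\big).$$

The straight lines fitted in [7] cannot be extrapolated to slow learning, since they meet the $\sigma$ axis near $0.1$. As an example, the triangle has $h=\frac13\big(|\sum_kw_ke^{2\pi ik/3}|-\sum_kw_k\big)$, which gives $\Lambda=\sqrt{\pi T/12}-1$ and $T_*=12/\pi$.

The theorems also identify the role of topology. For a vertex $i$, the unit vector $u_i=\Pi\mathbf 1_i/|\Pi\mathbf 1_i|$ satisfies

$$\langle v_e,u_i\rangle^2=y_i\ \text{ if }e\ni i,\qquad \langle v_e,u_i\rangle=0\ \text{ otherwise},\tag{8}$$

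where $y_i=\alpha_i/|\Pi\mathbf 1_i|^2\ge\alpha_i$ depends on $i$ only through $d_i$.

Suppose $G$ has $k\ge2$ mutually non-adjacent vertices of degree $d'$. Testing $H$ on their vectors $u_i$ gives $\Lambda\ge y_i(\sqrt{d'T}\,M_k-d')$, where $M_k$ is the expected maximum of $k$ independent standard Gaussians. Hence $T_*\le d'/M_k^2$. On rings and square lattices this gives $T_*=O(1/\ln N)$. A clique with two pendant vertices has $T_*\le\pi$, however large its mean degree.

So the mean degree controls neither the onset of flipping nor, by (7), its exponent. This does not conflict with the data of [7], where the minimum and mean degrees were raised together.

**Basic estimates.** Constants $c,C>0$ may change from line to line and never depend on $\sigma_1$. Put $\xi_t=\sigma\int_0^te^{-\epsilon(t-s)}\mathrm dB_s$. Variation of constants gives

$$|K_t|\le e^{-\epsilon t}|K_0|+|\xi_t|+C,\tag{9}$$

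and likewise for $w$.

Let $\rho=r+\sigma_1$. The drift in (4) is at most $C|K|r$. Gronwall's inequality, applied forward and backward in time, gives for $s\le t$

$$\Gamma_t^{-1}\le\frac{\rho_s}{\rho_0}\le\Gamma_t,\qquad \Gamma_t=\Big(1+2\sup_{s\le t}|\tilde W_s|\Big)\exp C\Big(|K_0|+t+\int_0^t|\xi|\Big).\tag{10}$$

With $w_0$ in place of $K_0$, the same factor bounds $\|X_{s,s'}^{\pm1}\|$ for $s\le s'\le t$. The integral $\int_0^t|\xi|$ has mean $O(t)$ and is an $O(\sqrt t)$-Lipschitz function of the white noise. Gaussian concentration therefore gives $\mathbb E\Gamma_t^q\le e^{C_q(1+t+|K_0|)}$.

Call an event *negligible* if its probability is at most $e^{-ct^{4/3}}$ for large $t$. Suppose the initial couplings are stationary or have norm at most $t^{2/3}$. By Cauchy–Schwarz, such an event then contributes less than any exponential $e^{-Ct}$ to $\mathbb E\Gamma_t^q$. We write $\mathbb E_a$ for expectation given $w_0=a$.

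**Growth of a perturbation.** The first lemma shows that a perturbation cannot avoid the growing direction. Using noise to join consecutive blocks of a matrix product is a known device [19]. We need a quantitative version for edge noise.

**Lemma 1.** There are $c_0,c,C>0$, depending only on $G$, with the following property. Let $w$ be as in (5), but with any constant mean. Let $J$ be a time interval of length $\ell\le1/\epsilon$, with propagator $X_J$. Let $\mathcal G$ be generated by $w$ outside the interior of $J$. For $\mathcal G$-measurable unit vectors $u,v$ and $0<\delta<1$,

$$\mathbb P\Big(|\langle v,X_Ju\rangle|\le\delta,\ \int_J|w|\le c_0\ \Big|\ \mathcal G\Big)\le C\sigma^{-1}\ell^{-3/2}\delta^{c}.$$

*Proof.* A nonzero subspace of $\mathcal V$ that is invariant under every $P_e$ contains some $v_e$. Adjacent edges have $\langle v_e,v_{e'}\rangle\ne0$, so the subspace is all of $\mathcal V$. Hence, for any $u,v$, some product of matrices $e^{sP_e}$ has a nonzero matrix element between them.

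Such a product is the propagator $X[\kappa]$ of a nonzero smooth coupling path $\kappa$, compactly supported in $(0,1)$. By compactness there are finitely many paths and a constant $c_1>0$ such that every pair $u,v$ has $|\langle v,X[\kappa]u\rangle|\ge2c_1$ for one of them. The choice is $\mathcal G$-measurable, so we may treat each path separately.

Take $J=[0,\ell]$ and $\kappa_\ell(t)=\kappa(t/\ell)/\ell$, which has the same propagator as $\kappa$. Put

$$n^2=\sigma^{-2}\int|\dot\kappa_\ell+\epsilon\kappa_\ell|^2\le C\sigma^{-2}\ell^{-3},\qquad Y=\frac1{\sigma n^2}\int(\dot\kappa_\ell+\epsilon\kappa_\ell)\cdot\mathrm dB .$$

Then $Y$ is Gaussian with variance $n^{-2}$, and $\mathrm{Cov}(w_t,Y)=n^{-2}\kappa_\ell(t)$. Thus $Y$ is independent of $\bar w=w-Y\kappa_\ell$, which equals $w$ outside the interior of $J$.

Condition on $\bar w$, and consider the entire function $f(z)=\langle v,X_J[\bar w+z\kappa_\ell]u\rangle$. The real $y$ with $\int_J|\bar w+y\kappa_\ell|\le c_0$ form a set $S$ of bounded diameter. If $S$ is nonempty, choose $y_0\in S$. For small $c_0$, Gronwall's inequality gives

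$$|f(y_0+1)|\ge c_1,\qquad |f(z)|\le e^{C(1+|z-y_0|)}.$$

We now use Cartan's estimate [20, Lecture 11]. Suppose $F$ is analytic with $|F|\le M$ on $|z|\le2eR$, and $|F(0)|=1$. Then for small $s>0$ we have $|F|\ge M^{-\ln(15e^3/s)}$ on $|z|\le R$, outside discs whose radii sum to at most $sR$.

Applied around $y_0+1$, this shows that $\{y\in S:|f(y)|\le\delta\}$ has length at most $C\delta^c$. The density of $Y$ is at most $n$, which proves the lemma. ∎

**Lemma 2.** Fix $p>0$, and let $Z$ be either $\|X_t\|$ or $|X_tu|$. As $t\to\infty$, uniformly over unit vectors $u$ and $|a|\le t^{2/3}$,

$$\mathbb E_a\ln Z=\lambda t+o(t),\qquad\ln\mathbb E_aZ^p=\ln\mathbb E\|X_t\|^p+o(t).$$

*Proof.* Let $t_0=t^{1/4}$, $Y=\|X_{t_0,t}\|$ and $\Omega=\{\sup_{s\le t}|w_s|\le3t^{2/3}\}$. The complement of $\Omega$ is negligible. It can be ignored, because $\mathbb EY^p\ge e^{-Ct}$ by Jensen's inequality.

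On $\Omega$ we have $\|X_t\|=e^{o(t)}Y$. Given $w_0=a$, the density of $w_{t_0}$ relative to $m$ tends to $1$ uniformly on $|w_{t_0}|\le3t^{2/3}$. The Markov property now proves both claims for $Z=\|X_t\|$.

For $Z=|X_tu|$, take $J=[t_0-1/t,t_0]$. Let $u'$ be the direction of $X_{t_0-1/t}u$, and let $v$ be a top right singular vector of $X_{t_0,t}$. Then

$$|X_tu|\ge Y\,|\langle v,X_Ju'\rangle|\,|X_{t_0-1/t}u|.$$

On $\Omega$ we have $\int_J|w|\le c_0$ for large $t$. Lemma 1 with $\delta=t^{-C}$ therefore gives $|X_tu|\ge e^{-o(t)}Y$ on $\Omega$, apart from an event of $\mathcal G$-conditional probability at most $1/t$. Since $Y$ is $\mathcal G$-measurable, this event carries at most a fraction $1/t$ of $\mathbb E_aY^p$. By Cauchy–Schwarz it contributes $O(\sqrt t)$ to the expected logarithms. ∎

**Proof of Theorem 2.** Fix an integer $p\ge1$. Let $\mathcal P_e$ be the sum of $p$ copies of $P_e$, one acting on each factor of $\mathcal V^{\otimes p}$. Then $0\le\mathcal P_e\le p\bar\alpha$ and $\sum_e\mathcal P_e\ge p\mu$. On $L^2(m;\mathcal V^{\otimes p})$ define the semigroup

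$$(\mathcal S_tF)(a)=\mathbb E_a\big[(X_t^\top)^{\otimes p}F(w_t)\big].$$

It preserves the smooth functions which, with all their derivatives, grow at most exponentially. For such functions the backward equation gives $\frac12\frac{\mathrm d}{\mathrm dt}\|\mathcal S_tF\|^2=\mathcal E(\mathcal S_tF)$, where

$$\mathcal E(F)=-\sum_e\int\Big(\frac{\sigma^2}2|\partial_eF|^2+a_e\langle F,\mathcal P_eF\rangle\Big)\mathrm dm(a).$$

Gaussian integration by parts replaces $(a_e-1)\langle F,\mathcal P_eF\rangle$ by $(\sigma^2/\epsilon)\langle\partial_eF,\mathcal P_eF\rangle$. Completing the square gives

$$\mathcal E(F)\le\sum_e\int\Big(\frac{\sigma^2}{2\epsilon^2}|\mathcal P_eF|^2-\langle F,\mathcal P_eF\rangle\Big)\mathrm dm\le-\Big(1-\frac{p\bar\alpha\sigma^2}{2\epsilon^2}\Big)\sum_e\int\langle F,\mathcal P_eF\rangle\,\mathrm dm .$$

For $p=2k$, let $F$ be the constant tensor $I^{\otimes k}$, so that $\langle(\mathcal S_tF)(a),u^{\otimes p}\rangle=\mathbb E_a|X_tu|^p$. Letting $u$ run over an orthonormal basis, we obtain

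$$g(2k)\le-2k\mu\,(1-k\bar\alpha\sigma^2/\epsilon^2)<0\qquad\text{if }k\bar\alpha\sigma^2<\epsilon^2.\tag{11}$$

With $k=1$, this gives $\lambda\le g(2)/2<0$ whenever $\epsilon>\sqrt{\bar\alpha}\,\sigma$.

For a bound in the other direction, note that $\mathcal S_t$ is bounded by the estimate above. It is self-adjoint, because $w$ is reversible and $H$ is symmetric. The spectral theorem and Jensen's inequality give $\langle\Psi,\mathcal S_t\Psi\rangle\ge e^{t\mathcal E(\Psi)}$ when $\|\Psi\|=1$.

Choose a vertex $i$ of degree $d$, and take $\Psi=\psi\,u_i^{\otimes p}$. Here $\psi>0$, and $\psi^2m$ is the law $m$ with the means of the $d$ couplings at $i$ lowered by $\zeta$. By (8),

$$\mathcal E(\Psi)=-\frac{d\epsilon^2\zeta^2}{2\sigma^2}-pd\,y_i(1-\zeta).$$

Set $\zeta=py_i\sigma^2/\epsilon^2$. For every $p'>p$, Hölder's inequality gives $\langle\Psi,\mathcal S_t\Psi\rangle\le C(\mathbb E\|X_t\|^{p'})^{p/p'}$. Letting $p'\downarrow p$ and using the continuity of $g$,

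$$g(p)\ge pd\,y_i\Big(\frac{py_i\sigma^2}{2\epsilon^2}-1\Big),\qquad y_i\ge\frac1{d+1}.\tag{12}$$

In particular $g(p)>0$ for large $p$.

Next we show that $\lambda<0$ forces $g(p)<0$ for small $p>0$. Take $\tau$ large, $R=\tau^{2/3}$, and $Z=\ln\|X_\tau\|+|w_\tau|^2-|a|^2$.

- For $|a|\le R$, Lemma 2 gives $\mathbb E_aZ\le-1$, and $Z$ has a uniformly bounded exponential moment.
- For $|a|>R$, (9) and (10) give $Z\le C(\tau+\int_0^\tau|\xi|+|\xi_\tau|^2)-R^2/2$. This bound does not depend on $a$, has negative mean, and has an exponential moment.

Thus $\sup_a\mathbb E_ae^{pZ}<1$ for small $p$. Iterating with the Markov property shows that $\mathbb E[\|X_{n\tau}\|^pe^{p|w_{n\tau}|^2}]$ decays geometrically, so $g(p)<0$.

By convexity, $g$ then has a unique positive zero $\gamma$, and is negative before it and positive after it. The largest integer $k<\epsilon^2/(\bar\alpha\sigma^2)$ in (11) gives $\gamma\ge2\epsilon^2/(\bar\alpha\sigma^2)-2$, which is trivial if that integer is zero. Equation (12) gives $\gamma\le\lceil2(d+1)\epsilon^2/\sigma^2\rceil$. These imply (7). ∎

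**Steering the phases.** The next lemma controls the dynamics away from the linear regime.

**Lemma 3.** Fix $\tau,R\ge1$ and $\delta,D>0$. There is $c>0$ such that, for all small $\sigma_1\ge0$ and all initial states with $|K_0|\le R$, each of the following has probability at least $c$:

1. $r_\tau\le\delta$ and $|K_\tau|\le1$;
2. a flip occurs during $[0,\tau]$, provided $r_0\ge\delta$;
3. $r_\tau\ge D\sigma_1$ and $|K_\tau|\le1$.

*Proof.* By Girsanov's theorem, $K$ stays in a given tube around a smooth path from $K_0$, while $\sup|\tilde W|\le1$, with probability bounded below uniformly in the phases. The solution of (4) depends continuously on $x_0$, on $K\in L^1$ and on $\sigma_1\tilde W$. The phase differences live on a compact torus. For items 1 and 2 it therefore suffices to find, for each $x_0$, a piecewise constant $K$ that achieves the goal with room to spare when $\sigma_1=0$. We can then smooth it so that it starts at $K_0$ and ends at $0$.

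For item 1, give the edges of a spanning tree a large common coupling and set the others to zero. The phases follow a gradient flow and approach its critical set. The vectors $v_e$ of the tree are linearly independent, so every critical point is locked.

For item 2, choose an edge with $\sin\theta_e\neq0$ and switch on only that edge. Then $\dot\theta_e=-|v_e|^2K_e\sin\theta_e$. A large positive coupling followed by a large negative one takes $\theta_e$ near $0$ and then near $\pi$.

For item 3, first suppose $r_0\ge D'\sigma_1$ with $D'$ large. On a tube event $\Gamma_\tau$ is bounded, so (10) gives the claim. If instead $r_0<D'\sigma_1$, consider the pair $((x-x_0)/\sigma_1,K)$. It has constant nondegenerate noise, and its drift is bounded on bounded sets, uniformly in $\sigma_1$. Girsanov's theorem steers its first component to a distance between $D+D'$ and $D+D'+1$ from the origin, and its second to $|K_\tau|\le1$. For small $\sigma_1$ the nearest locked state does not change. ∎

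**Proof of Theorem 1.** We observe the system at times $n\tau$, with $\tau$ large and $R=\tau^{2/3}$. Write $\mathsf Qf$ for the expectation of $f$ after one step, and $[f]_n$ for the mean of $\mathbb Ef$ over the first $n$ steps. For a small $\delta$, chosen after $\tau$, let

$$\mathcal A=\{r>\delta,\ |K|\le R\}.$$

Item 2 of Lemma 3 gives

$$\nu_-\ge c\,\liminf_n\,[\mathbb 1_{\mathcal A}]_n.\tag{13}$$

*Linear approximation.* Let $|K_0|\le R$, and use the symmetry to place the nearest locked state at $0$. Let $w$ solve (5) with $w_0=K_0$ and the same $B$, and put

$$\hat x_t=X_tx_0+\sigma_1\int_0^tX_{s,t}\,\mathrm d\tilde W_s .$$

Fix $L$. On $\{\Gamma_\tau\le L\}$, and for small $\rho_0$, we have $r=|x|\le L\rho_0$ throughout $[0,\tau]$. Expanding the sine and cosine gives $|K-w|=O(\rho_0^2)$ and $|x-\hat x|=O(\rho_0^3)$.

The quantity $\hat\rho=|\hat x|+\sigma_1$ also obeys (10), so (9) and (10) provide uniform integrability. In the expectations below we may thus replace $(\rho_\tau/\rho_0,K_\tau)$ by $(\hat\rho_\tau/\rho_0,w_\tau)$, with an error that vanishes uniformly as $\rho_0\to0$. If also $\sigma_1/r_0\to0$, we may replace both $\rho_\tau/\rho_0$ and $r_\tau/r_0$ by $|X_\tau u|$, where $u=x_0/r_0$.

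*Upper bound in (a).* Fix $0<p<p'<\gamma$, and let $U=\rho^pe^{b|K|^2}$ with $b>0$ small. For large $\tau$ and $|a|\le R$, Hölder's inequality and Lemma 2 give

$$\mathbb E_a\big[|X_\tau u|^pe^{b|w_\tau|^2}\big]\le C\big(\mathbb E_a\|X_\tau\|^{p'}\big)^{p/p'}\le\tfrac14 .$$

Hence there are $\delta$ and $D$ such that $\mathsf QU\le U/2$ when $|K|\le R$ and $D\sigma_1\le r\le\delta$. When $|K|>R$, (9) and (10) give

$$\mathsf QU\le U\exp(C\tau+C|K|-b|K|^2/2)\le U/2 .$$

In the remaining cases $\mathsf QU\le C\rho^p$. Altogether,

$$\mathsf QU\le\tfrac12U+C\sigma_1^p+C\,\mathbb 1_{\mathcal A}.$$

Put $U'=\min(U,\delta^p)$. Outside $\mathcal A$, concavity gives $\mathsf QU'\le U'+C\sigma_1^p$. On $\mathcal A$ we have $U'=\delta^p$, and item 1 of Lemma 3, with a smaller radius, gives $\mathsf QU'\le U'-c$. For large $C'$, the function $\tilde U=U+C'U'$ therefore satisfies $\mathsf Q\tilde U\le(1-c)\tilde U+C\sigma_1^p$. It follows that

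$$\mathbb EU_{n\tau}\le Ce^{-cn}+C\sigma_1^p,\tag{14}$$

where the first constant depends on the initial state.

To count flips, take a smooth periodic function $\chi$ equal to $0$ on $[-\pi/3,\pi/3]$ and to $1$ on $[2\pi/3,4\pi/3]$. During a flip of $e$, either the drift part or the martingale part of $\chi(\theta_e)$ changes by at least $1/2$. By optional stopping, the expected number of flips of $e$ is at most twice the expected total variation of the first part, plus four times the expected quadratic variation of the second.

Both parts move only when $|\sin\theta_e|\ge\sqrt3/2$, and then $r\ge c$. So

$$\mathbb E\Phi_t\le C\int_0^t\mathbb E\big[(1+|K_s|)r_s^p\big]\,\mathrm ds\le C\sum_{n\le t/\tau}\mathbb EU_{n\tau}\le C+Ct\,\sigma_1^p,$$

where the middle step uses (9) and (10). Thus $\nu_+\le C\sigma_1^p$, and $\mathbb E\Phi_\infty<\infty$ when $\sigma_1=0$. In that case (10), (14) and the Borel–Cantelli lemma also give almost sure exponential decay of $r$.

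*Lower bound in (a).* Fix $p>\gamma$, so that $g(p)>0$. By Lemma 2 there are arbitrarily large $\tau$ with $\mathbb E_a|X_\tau u|^p\ge4$ for all $u$ and all $|a|\le R$. The event $|K_\tau|>R$ is negligible. Hence, for suitable $\delta$ and $D\ge1$,

$$\mathbb E\big[r_\tau^p;\,|K_\tau|\le R\big]\ge2r_0^p\qquad\text{if }|K_0|\le R,\ D\sigma_1\le r_0\le\delta .$$

The bounded function $V=(r^p-(D\sigma_1)^p)_+\mathbb 1\{|K|\le R\}$ therefore satisfies $\mathsf QV\ge2V-C\,\mathbb 1_{\mathcal A}$. Averaging gives $[V]_n\le C[\mathbb 1_{\mathcal A}]_n+O(1/n)$.

By (9), $|K_{n\tau}|\le R$ has probability at least $1/2$ for large $n$. Item 3 of Lemma 3, with $2D$ in place of $D$, then gives $\liminf_n[V]_n\ge c\sigma_1^p$. By (13), $\nu_-\ge c\sigma_1^p$. Letting $p$ approach $\gamma$ from both sides completes (a).

*Part (b).* A real Gaussian variable $Z$ with mean $z$ and standard deviation $s$ satisfies $\mathbb E\ln|Z|\ge\ln\max(|z|,s)-C$. Given $w$, the vector $\hat x_\tau$ is Gaussian. Its component along $X_\tau x_0$ has mean $|X_\tau x_0|$. Its component along a top left singular vector of $X_\tau$ has standard deviation at least $c\sigma_1\|X_\tau\|/\sup_{s\le1}\|X_s\|$, as one sees by keeping only the noise from $[0,1]$.

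Lemma 2 now gives, uniformly for $|K_0|\le R$,

$$\mathbb E\ln\hat\rho_\tau\ge\ln\rho_0+\lambda\tau-o(\tau).$$

Fix $\tau$ large and then $\delta$ small. The linear approximation gives $\mathbb E\ln(\rho_\tau/\rho_0)\ge\lambda\tau/2$ whenever $r_0,\sigma_1\le\delta$, $\rho_0>0$ and $|K_0|\le R$.

Let $U=|K|^2-\ln\rho$, which is bounded below. When $|K|>R$, (9) and (10) give $\mathsf QU-U\le C\tau+C|K|-|K|^2/2\le-1$. On $\mathcal A$ they give $\mathsf QU-U\le C$. Hence

$$\mathsf QU\le U-1+C\,\mathbb 1_{\mathcal A}.$$

Averaging gives $\liminf_n[\mathbb 1_{\mathcal A}]_n\ge1/C$, and (13) completes the proof. ∎

**Proof of Theorem 3.** Put $s=\sqrt T$. Then $\Lambda=\mathbb Eh(\mathbf 1+sz)$, with $z$ a standard Gaussian vector. This is convex in $s$ and equals $-\mu$ at $s=0$. Its slope at infinity is $\frac12\mathbb E[h(z)+h(-z)]$, which is half the expected spectral width of $H(z)$. That is positive because $\dim\mathcal V\ge2$. So there is a unique zero $s_*=\sqrt{T_*}$, and

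$$\Lambda<0\ \text{ for }s<s_*,\qquad\Lambda\ge\mu(s/s_*-1)\ \text{ for }s\ge s_*.\tag{15}$$

Since $\|X_t\|\le\exp\int_0^th(w)$, we have $\lambda\le\Lambda$. This proves the first claim.

For the second, we show that for $s\ge s_*$

$$\lambda\ge\Lambda-Cs\,\eta^{1/5},\qquad\eta=\epsilon/s,\tag{16}$$

with constants that from now on depend only on $G$. As $|\lambda|,|\Lambda|\le Cs$, it suffices to treat small $\eta$. Divide $w$ by $s$ and multiply time by $s$. This divides $\lambda$ and $\Lambda$ by $s$. The new stationary process has bounded mean, unit variance, relaxation rate $\eta$ and noise strength $\sqrt{2\eta}$.

Take $\ell=\eta^{1/4}$ and $\tau=\eta^{-1/4}$. The $L^8$ norms of $\int_0^\ell|w|$ and $\int_0^\tau|w_t-w_0|\,\mathrm dt$ are $O(\eta^{1/4})$ and $O(\eta^{1/8})$. So, with probability $1-O(\eta)$,

$$\int_0^\ell|w|\le c_0,\qquad\int_0^\tau\|H(w_t)-H(w_0)\|\,\mathrm dt\le\tfrac12 .$$

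On this event Duhamel's formula gives

$$\|X_{\ell,\tau}\|\ge(2-e^{1/2})\,e^{(\tau-\ell)h(w_0)}.$$

Let $u$ be a unit vector determined by the past at time $0$. Apply Lemma 1 on $[0,\ell]$ to $u$ and a top right singular vector of $X_{\ell,\tau}$, with $\delta=\eta^C$. Outside an event of probability $O(\eta)$,

$$\ln|X_\tau u|\ge(\tau-\ell)h(w_0)-C\ln(1/\eta).$$

The exceptional event costs $O(\tau\eta^{1/2})$ in expectation, by Cauchy–Schwarz. Hence $\mathbb E\ln|X_\tau u|\ge\tau\Lambda-C\ln(1/\eta)$ in the rescaled units. Summing over consecutive blocks, with $u$ the current direction of a fixed solution, gives $\lambda\ge\Lambda-C\eta^{1/4}\ln(1/\eta)$ in those units. This implies (16).

Combining (15) and (16),

$$\lambda\ge\mu(s/s_*-1)-Cs^{4/5}\epsilon^{1/5}.$$

For $s\le2s_*$ the right side is positive once $s-s_*\ge C_G\epsilon^{1/5}$. For $s\ge2s_*$ it is positive once $s\ge C_G\epsilon$. ∎

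## Future Work

Two questions remain open. We have not treated the critical case $\lambda=0$, nor shown that $\lambda$ changes sign only once as $\sigma$ increases. Theorem 3 confines all sign changes to a window whose relative width vanishes as $\epsilon\to0$.

The second question concerns large networks. The bounds of Theorem 2 hold for every $N$, but the constants in Theorems 1 and 3 depend on the graph. On rings and lattices the parabola $\sigma^2=2T_*\epsilon$ closes as $N$ grows, while the wedge $\epsilon>\sqrt{\bar\alpha}\,\sigma$ stays synchronous. We conjecture that if $N\to\infty$ is taken first, the boundary lies between two straight lines through the origin. Experiments could test Theorem 1 directly, by varying the phase noise and measuring the slope of $\ln\nu_\pm$ against $\ln\sigma_1$.

## References

1. Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).
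2. J. A. Acebrón et al., Rev. Mod. Phys. **77** (2005) 137.
3. P. Seliger, S. C. Young and L. S. Tsimring, Phys. Rev. E **65** (2002) 041906.
4. A. Gushchin, E. Mallada and A. Tang, *Phase-coupled oscillators with plastic coupling: synchronization and stability*, IEEE Trans. Netw. Sci. Eng. **3** (2016).
5. S.-Y. Ha, S. E. Noh and J. Park, SIAM J. Appl. Dyn. Syst. **15** (2016) 162.
6. J. C. Bronski et al., *The stability of fixed points for a Kuramoto model with Hebbian interactions*, arXiv:1611.09941.
7. A. Isakov and L. Mahadevan, *Synchronization in a stochastic Hebbian network of phase oscillators*, arXiv:1404.2328.
8. A. Blessing Neamţu, C. Kuehn, G. Landi and D. Rudik, *Synchronization for the rough Kuramoto model*, arXiv:2604.02044.
9. N. Allegra, B. Bamieh, P. P. Mitra and C. Sire, *Phase transitions in distributed control systems with multiplicative noise*, arXiv:1610.00653.
10. L. Arnold, SIAM J. Appl. Math. **44** (1984) 793.
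11. P. H. Baxendale and D. W. Stroock, Probab. Theory Relat. Fields **80** (1988) 169.
12. P. H. Baxendale, Lecture Notes in Math. **1486** (1991) 123.
13. M. Benaïm, *Stochastic persistence*, arXiv:1806.08450.
14. M. Coti Zelati and M. Hairer, Commun. Math. Phys. **383** (2021) 2243.
15. N. Platt, S. M. Hammel and J. F. Heagy, Phys. Rev. Lett. **72** (1994) 3498.
16. H. Nakao, *Asymptotic power law of moments in a random multiplicative process with weak additive noise*, arXiv:cond-mat/9802030.
17. M. Benaïm, C. Lobry, T. Sari and É. Strickler, *A note on the top Lyapunov exponent of linear cooperative systems*, arXiv:2302.05874.
18. P. Monmarché, S. J. Schreiber and É. Strickler, arXiv:2408.11179.
19. G. Froyland, C. González-Tokman and A. Quas, Commun. Pure Appl. Math. **68** (2015) 2052.
20. B. Ya. Levin, *Lectures on Entire Functions* (American Mathematical Society, 1996).
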